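\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Db}{D^{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\modd}{mod}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Derived equivalences for hereditary algebras via covers]{Derived equivalences for hereditary algebras via covers}
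\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a finite-dimensional hereditary algebra. Stanley and van Roosmalen proved that a $t$-structure on $\Db \modd \Lambda$ induces a derived equivalence between its heart and $\modd \Lambda$ precisely when it is bounded and its aisle is stable under the Serre functor. We give a short and elementary proof of this theorem. It needs no classification of $t$-structures, no silting theory, and no reduction to smaller algebras. The only nonformal input from representation theory is the classical bound on the number of indecomposable summands of a module without self-extensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cA$ be an abelian category and let $(\cU, \cV)$ be a $t$-structure on $\Db \cA$. The heart $\cH = \cU \cap \cV$ is again abelian. Morphisms and extensions between its objects can be computed in $\Db \cA$, but the higher Ext-groups in general cannot. As in \cite{SvR16}, we say that $(\cU, \cV)$ \emph{induces a derived equivalence} if the inclusion $\cH \to \Db \cA$ extends to a triangle equivalence $\Db \cH \to \Db \cA$.

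Beilinson, Bernstein, and Deligne \cite{BBD} characterized these $t$-structures by a condition on all morphisms $A \to B[n]$ with $A, B \in \cH$. For hereditary algebras, Stanley and van Roosmalen replaced this condition by a single inclusion \cite[Theorem 1.2]{SvR16}. The purpose of this paper is to give a simple proof of their result (Theorem \ref{theorem:Main} below).

\begin{theorem}[Stanley--van Roosmalen]\label{theorem:Introduction}
Let $k$ be any field and let $\Lambda$ be a finite-dimensional hereditary $k$-algebra. Write $\bS$ for the Serre functor of $\Db \modd \Lambda$. For a $t$-structure $(\cU, \cV)$ on $\Db \modd \Lambda$, the following are equivalent:
\begin{enumerate}
\item $(\cU, \cV)$ induces a derived equivalence,
\item $(\cU, \cV)$ is bounded and $\bS \cU \subseteq \cU$.
\end{enumerate}
\end{theorem}

The implication (1) $\Rightarrow$ (2) is formal. The proof of the converse in \cite{SvR16} starts from the classification of $t$-structures in \cite{SvR12}. It uses weight structures to reduce to morphisms of degree two, and Auslander--Reiten theory to settle the aisles without Ext-projectives. The remaining aisles are handled by induction on the number of simple modules, passing to the perpendicular category of the simple top of an Ext-projective object.

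We know of no other proof of the general statement. For $t$-structures obtained by tilting at a torsion pair, there is a criterion of Chen, Han, and Zhou \cite{CHZ}, and Han and He \cite{HanHe} treat the Serre condition directly in that special case. Sun \cite{Sun} proved the analogous theorem for weighted projective lines of domestic or tubular type, using a description of their bounded $t$-structures.

The proof below treats all bounded aisles at once and uses no result of \cite{SvR12} or \cite{SvR16}. Apart from basic facts on derived categories, it quotes only the criterion of \cite{BBD} (Theorem \ref{theorem:BBD}) and Bongartz's bound for modules without self-extensions (Proposition \ref{proposition:Bongartz}).

\subsection*{Sketch of proof of Theorem \ref{theorem:Introduction}}

Call a morphism $X' \to X$ in $\cU$ a \emph{cover} if it induces an epimorphism on the zeroth cohomology of the $t$-structure. It suffices to show that each $X \in \cU$ has a cover by an object of the heart. For this, we want a cover $P \to X$ which annihilates all morphisms from $\cU[1]$ to $P$, since such a cover factors through $H^0_\cU(P)$.

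For any \emph{one} object $N \in \cU[1]$, Serre duality and the inclusion $\bS \cU \subseteq \cU$ immediately give a cover annihilating all morphisms from $N$. The point is that one object is enough. In \S\ref{section:Covers} we show that each object of $\cU$ has a cover by an object of a certain subcategory $\cP$, defined by Ext-orthogonality. In \S\ref{section:OneObject} we show that all morphisms from $\cU[1]$ to $\cP$ factor through sums of copies of a single object $N \in \cU[1]$. The reason is that images of maps between Ext-orthogonal classes of modules have no extensions with each other, so only finitely many indecomposables occur in them. The steps are combined in \S\ref{section:Proof}.

Several ingredients have earlier sources. The subcategories $\cN(n)$ and $\cP(n)$ of \S\ref{section:Covers} come from \cite{SvR12}, where Ext-injective objects are also used; in \cite{SvR16}, $\cP(n)$ is called $t_{\mathcal{W}}(n)$. Removing $\Ext^1$ by successive extensions is Bongartz's construction \cite{Bongartz}. The observation on images is in the spirit of the Happel--Ringel lemma \cite[Lemma 4.1]{HappelRingel}. The last step, from covers to the criterion of \cite{BBD}, is a variant of the proof of \cite[Theorem 2.9]{CHZ}. What we contribute is the finiteness statement in Proposition \ref{proposition:OneObject} and its use in Proposition \ref{proposition:HeartCovers}.

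\section{Preliminaries and notation}

We fix a field $k$ and a finite-dimensional hereditary $k$-algebra $\Lambda$. We write $\cA = \modd \Lambda$ for the category of finite-dimensional right modules, viewed inside $\Db \cA$ as the complexes concentrated in degree zero. The $k$-dual is denoted by $(-)^*$, and $X^r$ is the direct sum of $r < \infty$ copies of $X$. Subcategories are full and closed under isomorphisms.

\subsection{Hereditary algebras}\label{subsection:Hereditary}

We use three standard consequences of $\Ext^2_\cA(-,-) = 0$ (see \cite[I.5.2]{Happel} for the splitting of complexes).
\begin{itemize}
\item[(H1)] Each object of $\Db \cA$ is a finite direct sum of objects $M[n]$ with $M \in \cA$. For $W, M \in \cA$, we have $\Hom(W[m], M[n]) = 0$ unless $m = n$ or $m = n-1$.
\item[(H2)] The cone of a morphism $f$ in $\cA$ is isomorphic to $(\ker f)[1] \oplus \coker f$.
\item[(H3)] The functor $\Ext^1(-,-)$ takes monomorphisms in the first variable, and epimorphisms in the second variable, to surjections.
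\end{itemize}

We also need the following classical fact from tilting theory (\cite[\S 2.1]{Bongartz}, see also \cite{HappelRingel}).

\begin{proposition}\label{proposition:Bongartz}
If $L \in \cA$ satisfies $\Ext^1(L,L) = 0$, then the number of isomorphism classes of indecomposable summands of $L$ is at most the number of isomorphism classes of simple $\Lambda$-modules.
\end{proposition}

\subsection{Serre duality}

The category $\Db \cA$ is Hom-finite and has a Serre functor \cite{BondalKapranov}. This is a triangle autoequivalence $\bS$ with isomorphisms
$$\Hom(X,Y) \cong \Hom(Y, \bS X)^*$$
which are natural in $X$ and $Y$.

\subsection{\texorpdfstring{$t$-Structures}{t-Structures}}

We refer to \cite[\S 1.3]{BBD} for the following. A \emph{$t$-structure} is a pair of subcategories $(\cU, \cV)$ with $\cU[1] \subseteq \cU$, $\cV \subseteq \cV[1]$, and $\Hom(\cU, \cV[-1]) = 0$, such that each object $X$ lies in a triangle $U \to X \to V \to U[1]$ with $U \in \cU$ and $V \in \cV[-1]$. It is \emph{bounded} if each object lies in some $\cU[n]$ and in some $\cV[m]$. The \emph{aisle} $\cU$ is closed under extensions and direct summands.

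For each $n \in \bZ$ and each object $X$, there is a triangle
$$X_{\cU[n]} \to X \to V \to X_{\cU[n]}[1]$$
with $X_{\cU[n]} \in \cU[n]$ and $\Hom(\cU[n], V) = 0$. Every morphism from an object of $\cU[n]$ to $X$ factors uniquely through $X_{\cU[n]} \to X$.

We write $\cH = \cU \cap \cV$ for the heart and $H^0_\cU$ for the cohomological functor with values in $\cH$. Short exact sequences in $\cH$ give triangles, and each $X \in \cU$ lies in a triangle
$$X_{\cU[1]} \to X \to H^0_\cU(X) \to X_{\cU[1]}[1].$$

\subsection{\texorpdfstring{$t$-Structures}{t-Structures} and derived equivalences}

The next criterion is from \cite[\S 3.1]{BBD}. For the form given here, see \cite[Lemma 2.1 and Corollary 2.8]{CHZ}.

\begin{theorem}\label{theorem:BBD}
A bounded $t$-structure on $\Db \cA$ induces a derived equivalence if every morphism $A \to B[n]$, with $A, B \in \cH$ and $n \geq 2$, is a composition
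$$A \to A_1[1] \to \cdots \to A_{n-1}[n-1] \to B[n]$$
with all $A_i \in \cH$.
\end{theorem}

We include a proof of the formal half of Theorem \ref{theorem:Introduction} (compare \cite[\S 4.2]{SvR16}).

\begin{proposition}\label{proposition:Necessary}
A $t$-structure $(\cU, \cV)$ on $\Db \cA$ which induces a derived equivalence is bounded and satisfies $\bS \cU \subseteq \cU$.
\end{proposition}

\begin{proof}
Consider a triangle equivalence $\Db \cH \to \Db \cA$ extending the inclusion of $\cH$. The two halves of the standard $t$-structure on $\Db \cH$ are built by extensions from the $\cH[i]$ with $i \geq 0$ and $i \leq 0$, respectively, so they are sent into $\cU$ and $\cV$. Each half of a $t$-structure is determined as an orthogonal of the other, so the equivalence identifies the standard $t$-structure with $(\cU, \cV)$. In particular, $(\cU, \cV)$ is bounded, and we may compute in $\Db \cH$.

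Let $U \in \cU$ and $i > 0$. Represent $\bS U$ by a complex over $\cH$, and let $Z \in \cH$ be its object of $i$-cycles. The morphism $Z[-i] \to \bS U$ is an epimorphism on $H^i$. It is also zero, because $\Hom(Z[-i], \bS U) \cong \Hom(U, Z[-i])^* = 0$. Hence $H^i(\bS U) = 0$ for all $i > 0$, so that $\bS U \in \cU$.
\end{proof}

\section{Covers in a bounded aisle}\label{section:Covers}

In this section and the next, $(\cU, \cV)$ is any bounded $t$-structure on $\Db \cA$; the Serre functor plays no role. We introduce a subcategory $\cP \subseteq \cU$ and show in Proposition \ref{proposition:Covers} that its objects cover all of $\cU$.

\begin{definition}
A morphism $p \colon X' \to X$ between objects of $\cU$ is a \emph{cover} if $H^0_\cU(p)$ is an epimorphism in $\cH$.
\end{definition}

Compositions and finite direct sums of covers are covers. The following lemma is our source of covers.

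\begin{lemma}\label{lemma:Cocone}
Let $X' \to X \to Y \to X'[1]$ be a triangle with $X \in \cU$ and $Y \in \cU[1]$. Then $X' \in \cU$ and $X' \to X$ is a cover.
\end{lemma}

\begin{proof}
The object $X'$ is an extension of $X$ by $Y[-1] \in \cU$, and $H^0_\cU(Y) = 0$.
\end{proof}

For $n \in \bZ$, we put
\begin{align*}
\cN(n) &= \{M \in \cA \mid M[n] \in \cU\}, \\
\cP(n) &= \{M \in \cN(n) \mid \Hom(M,W) = 0 = \Ext^1(M,W) \text{ for all } W \in \cN(n-1)\}.
\end{align*}
Note that $\cN(n-1) \subseteq \cN(n)$. Let $\cP \subseteq \cU$ consist of the finite direct sums of objects $M[n]$ with $n \in \bZ$ and $M \in \cP(n)$.

\begin{lemma}\label{lemma:Bounded}
We have $\cN(n) = 0$ for $n \ll 0$, and $\cP(n) = 0$ for all but finitely many $n$.
\end{lemma}

\begin{proof}
For $n \ll 0$, the injective cogenerator $\Lambda^*$ lies in $\cV[-n-1]$. Then $\Hom(\cN(n), \Lambda^*) = 0$, so $\cN(n) = 0$. For $n \gg 0$, all simple modules lie in $\cN(n)$, so $\cN(n) = \cA$. Finally, $\cP(n) = 0$ whenever $\cN(n) = \cN(n-1)$.
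\end{proof}

\begin{lemma}\label{lemma:Injective}
For each $n$, there is an $I \in \cN(n)$ with $\Ext^1(I,I) = 0$ such that each $W \in \cN(n)$ lies in an exact sequence $0 \to W \to I^r \to W' \to 0$ with $W' \in \cN(n)$.
\end{lemma}

\begin{proof}
Consider the triangle $I \to \Lambda^* \to V \to I[1]$ with $I = (\Lambda^*)_{\cU[-n]}$. A nonzero summand $M[j]$ of $I$ lies in $\cU[-n]$, so $\Hom(M[j], \Lambda^*) \cong \Hom(M[j], I) \neq 0$. Since $\Lambda^*$ is injective, this forces $j = 0$. Thus $I$ is a module, and $I \in \cN(n)$. In the exact sequence
$$\Hom(I,V) \to \Ext^1(I,I) \to \Ext^1(I, \Lambda^*)$$
the outer terms vanish, so $\Ext^1(I,I) = 0$.

For $W \in \cN(n)$, choose a monomorphism $W \to (\Lambda^*)^r$. It factors through a morphism $W \to I^r$, which is again a monomorphism. The cokernel $W'$ is the cone of a morphism in $\cU[-n]$, so $W' \in \cN(n)$.
\end{proof}

\begin{proposition}\label{proposition:Covers}
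Every $X \in \cU$ has a cover $P \to X$ with $P \in \cP$.
\end{proposition}

\begin{proof}
Call $X$ \emph{good} if it has such a cover. Finite direct sums of good objects are good, and so is any object covered by a good object. By (H1), it suffices to show that $M[n]$ is good for all $M \in \cN(n)$.

We use induction on $n$, which starts by Lemma \ref{lemma:Bounded}. Thus we assume that the objects of $\cN(n-1)[n-1]$ are good. Let $I \in \cN(n-1)$ be given by Lemma \ref{lemma:Injective}. We use a second induction on the pair $(\dim_k \Ext^1(M,I), \dim_k M)$, ordered lexicographically.

Suppose first that there is a nonsplit exact sequence $0 \to I \to M' \to M \to 0$. The cone of $M'[n] \to M[n]$ is $I[n+1] \in \cU[1]$. By Lemma \ref{lemma:Cocone}, this morphism is a cover and $M' \in \cN(n)$. In the exact sequence
$$\Hom(I,I) \to \Ext^1(M,I) \to \Ext^1(M',I) \to \Ext^1(I,I) = 0$$
the first map is nonzero, so $\dim_k \Ext^1(M',I) < \dim_k \Ext^1(M,I)$. Hence $M'[n]$ is good, and so is $M[n]$.

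Suppose next that there is a nonzero morphism $f \colon M \to W$ with $W \in \cN(n-1)$. Since $W[n] \in \cU[1]$, Lemma \ref{lemma:Cocone} and (H2) give a cover
$$(\ker f)[n] \oplus (\coker f)[n-1] \to M[n]$$
whose source lies in $\cU$. The second summand is good by the first induction. The first summand is good by the second induction, because $\dim_k \Ext^1(\ker f, I) \leq \dim_k \Ext^1(M,I)$ by (H3) and $\dim_k \ker f < \dim_k M$. Again, $M[n]$ is good.

In the remaining case, $\Ext^1(M,I) = 0$ and $\Hom(M, \cN(n-1)) = 0$. For $W \in \cN(n-1)$, the sequence from Lemma \ref{lemma:Injective} gives an exact sequence
$$0 = \Hom(M,W') \to \Ext^1(M,W) \to \Ext^1(M,I^r) = 0.$$
Thus $M \in \cP(n)$, and $M[n]$ is good.
\end{proof}

\section{Factoring through a single object}\label{section:OneObject}

We keep the notation of \S\ref{section:Covers}. The aim of this section is Proposition \ref{proposition:OneObject}, which says that one object accounts for all morphisms from $\cU[1]$ to $\cP$. We first prove a version for modules.

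\begin{lemma}\label{lemma:Images}
For each $n$, there is a module $L_n$ such that every morphism $W \to M$ with $W \in \cN(n-1)$ and $M \in \cP(n)$ factors through some $L_n^r$.
\end{lemma}

\begin{proof}
Let $\cL$ consist of the modules which are both a quotient of a module in $\cN(n-1)$ and a submodule of a module in $\cP(n)$. This class is closed under direct summands, and it contains the images of the morphisms in question.

Let $L, L' \in \cL$. Choose a monomorphism $L \to M$ with $M \in \cP(n)$ and an epimorphism $W \to L'$ with $W \in \cN(n-1)$. By (H3), there are surjections
$$0 = \Ext^1(M,W) \twoheadrightarrow \Ext^1(L,W) \twoheadrightarrow \Ext^1(L,L').$$
Hence $\Ext^1(\cL, \cL) = 0$. By Proposition \ref{proposition:Bongartz}, $\cL$ contains only finitely many indecomposable modules up to isomorphism. Let $L_n$ be their direct sum. Each module in $\cL$ is then a summand of some $L_n^r$.
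\end{proof}

\begin{proposition}\label{proposition:OneObject}
There is an object $N \in \cU[1]$ such that every morphism $U \to P$ with $U \in \cU[1]$ and $P \in \cP$ factors through some $N^r$.
\end{proposition}

\begin{proof}
Let $G = \bigoplus_n (L_n \oplus \Lambda)[n]$, where $n$ runs over the finitely many integers with $\cP(n) \neq 0$ (Lemma \ref{lemma:Bounded}). We claim that every such morphism factors through some $G^r$.

By additivity and (H1), it suffices to consider a nonzero morphism $g \colon W[m] \to M[n]$, where $W \in \cN(m-1)$, $M \in \cP(n)$, and $m \in \{n, n-1\}$. If $m = n$, then $g$ factors through some $L_n^r[n]$ by Lemma \ref{lemma:Images}. If $m = n-1$, choose an epimorphism $\Lambda^r \to M$. The map $\Ext^1(W, \Lambda^r) \to \Ext^1(W,M)$ is surjective by (H3), so $g$ factors through $\Lambda^r[n]$. This proves the claim.

Now put $N = G_{\cU[1]}$. Every morphism from an object of $\cU[1]$ to $G^r$ factors through $N^r$.
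\end{proof}

\section{Proof of the main theorem}\label{section:Proof}

We now bring in the Serre functor. The hypothesis $\bS \cU \subseteq \cU$ is used once, in the following proposition.

\begin{proposition}\label{proposition:HeartCovers}
Let $(\cU, \cV)$ be a bounded $t$-structure on $\Db \cA$ with $\bS \cU \subseteq \cU$. Then every $X \in \cU$ has a cover $C \to X$ with $C \in \cH$.
\end{proposition}

\begin{proof}
Let $N \in \cU[1]$ be as in Proposition \ref{proposition:OneObject}. A basis of $\Hom(X, \bS N)$ defines a morphism $X \to (\bS N)^s$, which we complete to a triangle
$$X' \xrightarrow{q} X \to (\bS N)^s \to X'[1].$$
Since $\bS N \in \cU[1]$, Lemma \ref{lemma:Cocone} shows that $q$ is a cover. By construction, the map
$$\Hom(q, \bS N) \colon \Hom(X, \bS N) \to \Hom(X', \bS N)$$
is zero. By Serre duality, so is $\Hom(N,q) \colon \Hom(N,X') \to \Hom(N,X)$.

By Proposition \ref{proposition:Covers}, there is a cover $p \colon P \to X'$ with $P \in \cP$. Put $C = H^0_\cU(P)$ and consider the triangle
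$$P_{\cU[1]} \xrightarrow{i} P \to C \to P_{\cU[1]}[1].$$
The morphism $i$ factors through some $N^r$, so $qpi = 0$. Therefore the cover $qp$ factors as $P \to C \to X$. It follows that $C \to X$ is a cover.
\end{proof}

\begin{theorem}\label{theorem:Main}
Let $\Lambda$ be a finite-dimensional hereditary algebra over a field. A $t$-structure $(\cU, \cV)$ on $\Db \modd \Lambda$ induces a derived equivalence exactly when it is bounded and $\bS \cU \subseteq \cU$.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{proposition:Necessary}. Assume that they hold, and let $f \colon A \to B[n]$ be a morphism with $A, B \in \cH$ and $n \geq 2$. Complete $f$ to a triangle
$$X \to A \xrightarrow{f} B[n] \to X[1].$$
By Lemma \ref{lemma:Cocone}, $X \to A$ is a cover. By Proposition \ref{proposition:HeartCovers}, there is a cover $C \to X$ with $C \in \cH$. The composition $e \colon C \to A$ is then an epimorphism in $\cH$, and $fe = 0$.

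Let $A_1$ be the kernel of $e$ in $\cH$. The triangle $A_1 \to C \to A \to A_1[1]$ shows that $f$ factors as $A \to A_1[1] \to B[n]$. If $n > 2$, we repeat the argument for $A_1 \to B[n-1]$. By induction on $n$, we obtain the factorization of $f$ required in Theorem \ref{theorem:BBD}.
\end{proof}

We close with an example, independent of the proof above, which shows that the theorem does not extend to algebras of global dimension two.

\begin{example}
Let $\cB$ be the abelian category of morphisms of coherent sheaves on $\bP^1$. An object of $\Db \cB$ is a morphism of complexes $X = (X_2 \to X_1)$. For a sheaf $F$, put $aF = (0 \to F)$, $bF = (F \xrightarrow{1} F)$, and $cF = (F \to 0)$, so that $0 \to aF \to bF \to cF \to 0$ is exact. These exact functors satisfy the adjunctions
\begin{align*}
\Hom(aF, X) &\cong \Hom(F, X_1), & \Hom(X, bF) &\cong \Hom(X_1, F), \\
\Hom(bF, X) &\cong \Hom(F, X_2), & \Hom(X, cF) &\cong \Hom(X_2, F)
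\end{align*}
on derived categories. Let $T = \cO \oplus \cO(1)$ be the usual tilting bundle. Then $aT \oplus bT$ is a tilting object, and its endomorphism algebra $\Gamma$ is the algebra of triangular $2 \times 2$ matrices over the Kronecker algebra. Thus $\Gamma$ has global dimension two, and $\Db \cB \simeq \Db \modd \Gamma$ by \cite{Keller}. The adjunctions and Serre duality on $\bP^1$ give
$$\bS (aF) \cong b(F \otimes \omega)[1], \qquad \bS (bF) \cong c(F \otimes \omega)[1].$$

Write $(D^{\leq 0}, D^{\geq 0})$ for the standard $t$-structure on $\Db \coh \bP^1$, and put
$$\cU = \{X \mid X_1 \in D^{\leq 0},\ X_2 \in D^{\leq -1}\}, \qquad \cV = \{X \mid X_1 \in D^{\geq 0},\ X_2 \in D^{\geq -1}\}.$$
The category $\cU$ is built by extensions from the objects $aF[i]$ and $bF[i+1]$ with $i \geq 0$. It follows that $\Hom(\cU, \cV[-1]) = 0$ and $\bS \cU \subseteq \cU$. Truncating $X_1$ and $X_2$ gives the required triangles, so $(\cU, \cV)$ is a bounded $t$-structure.

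The object $X = b\cO[1]$ lies in $\cU$, and $H^0_\cU(X) = c\cO[1] \neq 0$. Let $Y \to X$ be a morphism with $Y \in \cH$. The composition $Y \to X \to c\cO[1]$ corresponds by adjunction to a composition $Y_2 \to Y_1 \to \cO[1]$. This is zero because $Y_2 \in D^{\leq -1}$ and $Y_1 \in D^{\geq 0}$. Hence $X$ has no cover by an object of $\cH$. In $\Db \cH$, however, each object of the standard aisle is covered by its $0$-cycles. Therefore $(\cU, \cV)$ does not induce a derived equivalence.
\end{example}

\end{document}
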